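\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem*{ta}{Theorem A}
\newtheorem*{tb}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem*{TheTheorem}{The Star Theorem}

\begin{document}

\title[Murphy's law for the quiver of $\OO$]
{Perverse sheaves, determinants, and Murphy's law\\
for the quiver of the category $\OO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every homogeneous linear system with rational coefficients is the complete system of relations at the center of a star-shaped full subquiver of the quiver of the BGG category $\OO$ for some $\fsl_N$. It follows that no finite set of coefficients suffices to write the relations for all $N$, and that the coefficients $\pm1$ do not suffice for $N\geq101$. This answers a question of M.~Vybornov. We also show that the finite Serre subquotients of the mixed categories $\OO$ are exactly the module categories of directed algebras defined over $\Q$.
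\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{DefLambda}
Let $\OO_0(\fsl_N)$ be the principal block of the Bernstein-Gelfand-Gelfand category $\OO$. It is the category of representations of a quiver with quadratic relations, and its Serre subcategories correspond to the full subquivers. We ask which relations can occur.

Consider the quiver with vertices $0,1,\dots,n$ and arrows $a_i:0\to i$ and $b_i:i\to0$ for $1\leq i\leq n$. For a subspace $R\subseteq\C^n$ let $\Lambda(R)$ be its path algebra modulo the relations
$$
a_jb_i=0\quad\text{for all } i,j,\qquad\qquad
\sum_i r_i\,b_ia_i=0\quad\text{for all }(r_1,\dots,r_n)\in R .
$$
Our main result, proved in Section \ref{SecProof}, says that the only restriction on $R$ is its field of definition.

\begin{ta}
The category of finite dimensional $\Lambda(R)$-modules is equivalent to a Serre subcategory of $\OO_0(\fsl_N)$ for some $N$ if and only if $R$ is defined over $\Q$ after a rescaling of the coordinates.
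\end{ta}

\subsection{}
The problem of describing such categories by quivers with relations was raised by I.~M.~Gelfand \cite{Ge}. The arrows of the quiver of $\OO_0$ are counted by the Kazhdan-Lusztig coefficients $\mu(y,w)$, and the relations are quadratic \cite{So,BGS}. Algorithms producing the relations are due to C.~Stroppel \cite{St} and M.~Vybornov \cite{Vy}. For $\fsl_3$ Vybornov obtained relations with coefficients $\pm1$, and he asked whether this can be achieved in every type \cite[8.6]{Vy}. The difficulty is that one is free to change both the arrows and the generating relations. Theorem A provides invariants which no such change can remove, cf. Section \ref{SecCoeff}.

\begin{cor}
\begin{itemize}
\item[(i)] The categories $\OO_0(\fsl_N)$, $N\geq2$, have infinitely many pairwise inequivalent Serre subcategories with five simple objects, all with the same quiver and the same Cartan matrix.
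\item[(ii)] Let $\Gamma\subset\C$ be finite. For all large $N$, no choice of arrows allows one to write the relations of $\OO_0(\fsl_N)$ with coefficients in $\Gamma$.
\item[(iii)] For $\Gamma=\{0,1,-1\}$ this holds for all $N\geq101$.
\end{itemize}
\end{cor}

The closest earlier results known to us concern numerical invariants. P.~Polo \cite{Po} realized every polynomial in $1+q\mathbb Z_{\geq0}[q]$ as a Kazhdan-Lusztig polynomial of a symmetric group, and G.~Williamson \cite{Wi} found torsion of exponential size in Schubert varieties. The quiver has multiple arrows \cite{MW}, and by a recent theorem of Goertzen, Lacabanne, Tubbenhauer and Vaz \cite{GLTV} their multiplicities are unbounded. Theorem A is a counterpart of Polo's theorem for the composition of arrows, and an instance of Murphy's law in the spirit of \cite{Va}.

\subsection{}
If we allow Serre quotients as well as Serre subcategories, and work in the mixed category $\widetilde\OO_0$ of \cite{BGS}, we can treat quivers of any shape. By a \emph{directed algebra} over a field $k$ we mean a $k$-linear category $\Lambda$ with objects $1,\dots,n$ and finite dimensional morphism spaces, such that $\Lambda(i,i)=k$ and $\Lambda(i,j)=0$ for $i>j$. Equivalently, it is given by a finite quiver without oriented cycles, with arbitrary relations. Section \ref{SecMixed} contains the proof of the following classification.

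\begin{tb}
A category with finitely many simple objects is equivalent to a Serre subquotient of $\widetilde\OO_0(\fsl_N)$ for some $N$ if and only if it is equivalent to the category of finite dimensional modules over $\Lambda\otimes\C$ for a directed algebra $\Lambda$ over $\Q$.
\end{tb}

\subsection{}
To prove Theorem A we apply the Fourier transform in the normal directions to a product $Z$ of projective spaces in a flag variety. Certain $\IC$-sheaves become the $\IC$-sheaves of explicit determinantal hypersurfaces. The relations are then read off from the classes of these hypersurfaces in $H^2(Z)$, and we can prescribe these classes.

Several ingredients are borrowed. The passage from Schubert varieties to chains of linear maps follows A.~Zelevinsky \cite{Ze}. The Fourier transform of families of subrepresentations was used by G.~Lusztig \cite{Lu} and H.~Nakajima \cite{Na}. Our determinants are semi-invariants of the kind introduced by A.~Schofield \cite{Sc}. The role of divisors in conormal bundles is familiar from the microlocal approach to quivers \cite{GMV,Br}.

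\section{Definitions and The Star Theorem}

\subsection{Setup}\label{Setup}
Modules are finite dimensional and equivalences are $\C$-linear. Sheaves have complex coefficients and functors on sheaves are derived. We write $\Hom^k(F,F')$ for $\Hom(F,F'[k])$ in the derived category.

Let $G=GL_N$ and let $B$ be the subgroup of upper triangular matrices. For $w\in\mathfrak S_N$ let $X_w\subseteq G/B$ be the Schubert cell and let $\IC_w$ be the $\IC$-sheaf of its closure. We identify $\OO_0(\fsl_N)$ with the category of Schubert-constructible perverse sheaves on $G/B$ \cite[3.5]{BGS}, and we use the following standard facts.

\subsubsection{}\label{Koszul}
This category is the category of modules over a basic Koszul algebra $A=\oplus_{k\geq0}A_k$, with $A_0=\oplus_w\C e_w$. Its $\Ext$-groups agree with those of the derived category, and the $\Ext$-algebra of the simple objects is the opposite of the quadratic dual of $A$ \cite[1.1, 2.10, 3.3]{BGS}. Thus the arrows from $x$ to $y$ form a basis of $\Hom^1(\IC_x,\IC_y)^*$, and the relations from $x$ to $z$ form the image of the transpose of the composition map
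\begin{equation}\label{Yoneda}
\bigoplus_y\Hom^1(\IC_x,\IC_y)\otimes\Hom^1(\IC_y,\IC_z)\to\Hom^2(\IC_x,\IC_z).
\end{equation}
The sheaves $\IC_w$ are defined over $\Q$. Hence so is $A$, together with its grading and the idempotents $e_w$.

\subsubsection{}\label{Parity}
On any open union of Schubert cells, $\Hom^k$ between the restrictions of $\IC_x$ and $\IC_y$ vanishes unless $k\equiv l(x)+l(y)$ modulo $2$. This follows from the parity vanishing of stalks and costalks \cite{KL}, cf. \cite[3.4]{BGS}.

\subsubsection{}\label{Serre}
The Serre subcategory generated by the $\IC_w$, $w\in S$, is the category of modules over $A_S=A/(e_w: w\notin S)$. This algebra is given by the full subquiver on $S$. Its relations are obtained from those of $A$ by erasing the paths which leave $S$, that is, by restricting (\ref{Yoneda}) to $x,y,z\in S$.

The flag variety of a standard Levi subgroup is a Schubert variety. So the principal block of a Levi subalgebra is a Serre subcategory of $\OO_0(\fsl_N)$.

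\subsection{Definition}
A \emph{star} is a set $S=\{z,y_1,\dots,y_n\}$ of $n+1$ elements of $\mathfrak S_N$ such that $z<y_i$ in the Bruhat order and $\dim\Hom^1(\IC_z,\IC_{y_i})=1$ for all $i$. By Verdier duality $\Hom^1(\IC_{y_i},\IC_z)$ is also a line. Composing generators of these two lines we get the \emph{loop classes}
$$
\chi_i\in\Hom^2(\IC_z,\IC_z),
$$
each defined up to a nonzero scalar. Put
$$
R_S=\{(\lambda(\chi_1),\dots,\lambda(\chi_n))\ :\ \lambda\in\Hom^2(\IC_z,\IC_z)^*\}\subseteq\C^n .
$$

\subsection{Lemma}\label{LemmaStar}
\emph{For every star $S$ we have $A_S\simeq\Lambda(R_S)$.}

\begin{proof}
By \ref{Parity} all the $l(y_i)$ have the same parity, and the only arrows in $S$ are one arrow $a_i$ from $z$ to $y_i$ and one arrow $b_i$ back, for each $i$. By \ref{Serre} the algebra $A_S$ is quadratic and its space of relations at $z$ is $R_S$. It remains to show that $a_jb_i=0$ in $A_S$.

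Suppose not. Then the projective $A_S$-module at $y_i$ has a uniserial quotient $M$ with successive factors $\IC_{y_i},\IC_z,\IC_{y_j}$. Let $u$ be the inclusion of the complement of $\overline X_z$. The perverse sheaf $M$ has no nonzero subobject or quotient supported on $\overline X_z$, so $M=u_{!*}u^*M$. But $u^*M$ is an extension of $u^*\IC_{y_i}$ by $u^*\IC_{y_j}$, and it splits by \ref{Parity}. Hence $M=\IC_{y_i}\oplus\IC_{y_j}$, a contradiction.
\end{proof}

\subsection{}\label{Recover}
An algebra generated in degree $1$ over a semisimple degree $0$ part, and of finite dimension, is isomorphic to the associated graded algebra of its radical filtration. In $\Lambda(R)$ the arrows are unique up to scalars modulo $\rad^2$. Therefore the category of $\Lambda(R)$-modules determines $R$ up to permuting and rescaling the coordinates.

\subsection{}
Theorem A will follow from an effective statement about loop classes.

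\begin{TheTheorem}
Let $(m_{ik})$ be an $n\times s$ matrix of nonnegative integers whose rows are nonzero and pairwise nonproportional, and let $0\leq r\leq s$. Let $m$ be the largest row sum, and put
$$
N=(1+sm)(m^2+m+1)+s(m+1)+r .
$$
Then there are a star $\{z,y_1,\dots,y_n\}$ in $\mathfrak S_N$ and linearly independent elements $h_1,\dots,h_r\in\Hom^2(\IC_z,\IC_z)$ such that, up to nonzero scalars,
$$
\chi_i=m_{i1}h_1+\dots+m_{ir}h_r,\qquad i=1,\dots,n .
$$
\end{TheTheorem}

\section{Proof of Theorem A}\label{SecProof}

We keep the notation $r,s,m,N$ of The Star Theorem.

\subsection{Two vector bundles}\label{Bundles}
Put $L=s(m+1)$ and call the integers $0,1,\dots,L$ \emph{nodes}. The nodes $t_k=k(m+1)$, $1\leq k\leq s$, are the \emph{test nodes}. The $m$ nodes $t_k-m,\dots,t_k-1$ form the $k$-th \emph{block}. Put
$$
v_j=\begin{cases} m+1 & j \text{ a test node},\\ m^2+m+1 & \text{otherwise},\end{cases}
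\qquad
w_j=\begin{cases} v_j+1 & j\in\{t_1,\dots,t_r\},\\ v_j & \text{otherwise},\end{cases}
$$
and $W_j=\C^{w_j}$. Then $\sum w_j=N$.

Let $Z$ be the variety of tuples of quotients $q_j:W_j\twoheadrightarrow V_j$ with $\dim V_j=v_j$. Thus $Z\simeq(\mathbb P^{m+1})^r$. We regard the $V_j$ as vector bundles on $Z$. We have $V_j=W_j$ unless $j\in\{t_1,\dots,t_r\}$, and the classes $h_k=c_1(V_{t_k})$, $1\leq k\leq r$, form a basis of $H^2(Z)$. The bundles
$$
\Omega=\bigoplus_{j=0}^{L-1}\Hom(V_{j+1},V_j),\qquad
\Omega^*=\bigoplus_{j=0}^{L-1}\Hom(V_j,V_{j+1})
$$
on $Z$ are dual under the trace pairing. We denote their points by $d=(d_j)$ and $\varphi=(\varphi_j)$ respectively. For $j\leq t$ we write $\varphi_{t,j}=\varphi_{t-1}\cdots\varphi_j:V_j\to V_t$. We identify $H^2(\Omega^*)$ with $H^2(Z)$.

\subsection{The data attached to a row}\label{Row}
Let $\mathbf m=(m_1,\dots,m_s)$ be a row of the matrix and let $p=\sum m_k$, so that $1\leq p\leq m$. Let $J_k$ consist of the first $m_k$ nodes of the $k$-th block, and let $J=\bigcup J_k$. Define subspaces $E_j\subseteq W_j$ as follows:
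\begin{itemize}
\item $E_0$ is spanned by the first $p$ basis vectors;
\item $E_j$ is spanned by the first $m$ basis vectors $e_{j1},\dots,e_{jm}$ if $j\in J$;
\item $E_j=0$ for all other $j$.
\end{itemize}
Whenever $E_j\neq0$ we have $V_j=W_j$, so we may view $E_j$ as a subspace of $V_j$. Put $\xi_j=1$ if $j$ is $0$ or a test node, and
$$
\xi_j=1+\#\{i\in J_k: i\leq j\}\qquad\text{if $j$ lies in the $k$-th block.}
$$

Let $H$ be the variety parametrizing a point of $Z$, lines $\ell_j\subseteq E_j$ for $j\in J\cup\{0\}$, and subspaces $C_j\subseteq V_j$ of dimension $\xi_j$ for all $j$, such that $\ell_j\subseteq C_j$ for $j\in J\cup\{0\}$. It is a tower of Grassmann bundles over $Z$. Consider the subbundles
$$
\begin{aligned}
\NN&=\{d:\ \Imm d_j\subseteq C_j \text{ and } d_j(C_{j+1})=0\text{ for all }j\}\subseteq H\times_Z\Omega,\\
\NN^\perp&=\{\varphi:\ \varphi_j(C_j)\subseteq C_{j+1}\text{ for all }j\}\subseteq H\times_Z\Omega^* .
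\end{aligned}
$$
The second is the annihilator of the first. Both are smooth and irreducible, and the projections $\rho:\NN\to\Omega$ and $\rho':\NN^\perp\to\Omega^*$ are proper. Let $D_{\mathbf m}$ be the image of $\rho'$. It is closed and irreducible, and it contains the zero section.

The next lemma identifies $D_{\mathbf m}$, and the one after it relates $\rho$ to Schubert varieties.

\subsection{Lemma}\label{LemmaDet}
\emph{The variety $D_{\mathbf m}$ is a hypersurface in $\Omega^*$, and its class in $H^2(\Omega^*)$ is a positive multiple of $m_1h_1+\dots+m_rh_r$. Nonproportional rows give different hypersurfaces.}

\begin{proof}
For $j\in J_k$ and $t=t_k$ define a linear map $\lambda_j:E_0\to\det V_t$ by
$$
\lambda_j(x)=\varphi_{t,j}(e_{j1})\wedge\dots\wedge\varphi_{t,j}(e_{jm})\wedge\varphi_{t,0}(x).
$$
We get $p$ linear forms on the $p$-dimensional space $E_0$. Their determinant $f$ is a section of the line bundle $\bigotimes_k(\det V_{t_k})^{\otimes m_k}$ on $\Omega^*$. We show that $D_{\mathbf m}$ is the zero set of $f$.

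\emph{Step 1: $f$ vanishes on $D_{\mathbf m}$.} Take a point of $\NN^\perp$. Let $x$ span $\ell_0$, and let $x_j$ span $\ell_j$ for $j\in J_k$. Both $\varphi_{t_k,0}(x)$ and $\varphi_{t_k,j}(x_j)$ lie in the line $C_{t_k}$. Since $x_j$ is part of a basis of $E_j$, we get $\lambda_j(x)=0$. This holds for all $j\in J$, so $f=0$.

\emph{Step 2: general points.} Call $\varphi$ \emph{general} if $E_0\to V_j$ is injective for every test node $j$, and
$$
E_0\oplus\bigoplus_{i\in J_k,\ i\leq j}E_i\to V_j
$$
is injective for every $k$ and every $j$ in the $k$-th block. We claim that the other points form a subset of codimension at least $2$.

Let $j$ be the first node where injectivity fails, and fix the point of $Z$ and the maps $\varphi_0,\dots,\varphi_{j-2}$. The summands of the source other than $E_j$ embed in $V_{j-1}$ as a direct sum; call it $Q$. The failure means that the map $Q\to V_j/E_j$ induced by $\varphi_{j-1}$ is not injective. The dimensions are as follows.
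\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $\dim Q$ is at most & $\dim V_j/E_j$\\
\hline
$j$ a test node & $m$ & $m+1$\\
$j\in J$ & $m^2$ & $m^2+1$\\
other $j$ & $m^2+m$ & $m^2+m+1$\\
\hline
\end{tabular}
\end{center}
In each case the target is larger than the source. So the noninjective maps have codimension at least $2$, which proves the claim.

\emph{Step 3: $f$ is nonzero on every fiber of $\Omega^*\to Z$.} Index the basis of $E_0$ by $J$, and choose $\varphi_0,\varphi_1,\dots$ successively so that $\varphi$ is general. At the node $t_k-1$ the images of $E_0$ and of the $E_j$, $j\in J_k$, form a direct sum, on which we may prescribe $\varphi_{t_k-1}$. Choose it so that $E_0$ embeds in $V_{t_k}$, and each $E_j$ maps onto a hyperplane which meets $E_0$ in its $j$-th coordinate hyperplane. The matrix of the forms $\lambda_j$ is then diagonal and invertible.

\emph{Step 4: a general zero of $f$ lies in $D_{\mathbf m}$.} At such a point there is $x\in E_0$, $x\neq0$, with $\lambda_j(x)=0$ for all $j\in J$. Let $j\in J_k$. The $m+1$ vectors in the definition of $\lambda_j(x)$ are dependent, and $\varphi_{t_k,0}(x)\neq0$. Hence there is $x_j\in E_j$, $x_j\neq0$, with $\varphi_{t_k,j}(x_j)\in\C\,\varphi_{t_k,0}(x)$.

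Put $\ell_0=\C x$ and $\ell_j=\C x_j$. If $j$ is $0$ or a test node, let $C_j$ be spanned by $\varphi_{j,0}(x)$. If $j$ lies in the $k$-th block, let $C_j$ be spanned by $\varphi_{j,0}(x)$ and the $\varphi_{j,i}(x_i)$ with $i\in J_k$, $i\leq j$. Since $\varphi$ is general, $\dim C_j=\xi_j$. By construction $\varphi_j(C_j)\subseteq C_{j+1}$, so we have found a point of $\NN^\perp$ over $\varphi$.

\emph{Step 5: conclusion.} By Steps 1 and 3 the zero set of $f$ is a hypersurface containing $D_{\mathbf m}$. By Step 2 the general points are dense in it, so by Step 4 it equals $D_{\mathbf m}$. As $D_{\mathbf m}$ is irreducible, $\operatorname{div}f=cD_{\mathbf m}$ with $c>0$. Therefore
$$
c\,[D_{\mathbf m}]=\sum_{k=1}^s m_k\,c_1(V_{t_k})=\sum_{k=1}^r m_kh_k .
$$

Suppose that another row $\mathbf m'$, with determinant $f'$, gives the same hypersurface. Then on a fiber of $\Omega^*$, which is an affine space, some positive powers of $f$ and $f'$ are proportional. Now $f$ is homogeneous of degree $(m+1)m_k+\sum_{l>k}m_l$ in $\varphi_{t_k-1}$. These $s$ degrees depend on $\mathbf m$ by an invertible linear map. So $\mathbf m$ and $\mathbf m'$ are proportional.
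\end{proof}

\subsection{Lemma}\label{LemmaSchubert}
\emph{There are a partial flag variety $G/P$, a closed $B$-stable subvariety $Y\subseteq G/P$, and an open embedding $\Omega\subseteq Y$ with the following properties.
\begin{itemize}
\item[(i)] The zero section $Z$ is a Schubert variety of $G/P$.
\item[(ii)] For every row $\mathbf m$, the complex $\rho_*\C_{\NN}$ is a direct sum of shifts of sheaves $\IC(Y')|_\Omega$, where $Y'\subseteq Y$ are Schubert varieties.
\end{itemize}}

\begin{proof}
Write $\C^N=W_L\oplus W_{L-1}\oplus\dots\oplus W_0$, with the bases concatenated in this order. Put $F_j=W_j\oplus\dots\oplus W_L$ and $F_{L+1}=0$. The subspaces $F_j$ and $E_j+F_{j+1}$ are $B$-stable. Let $G/P$ be the variety of flags
$$
U_0\supset U_1\supset\dots\supset U_L,\qquad \dim U_j=\dim F_j-v_j ,
$$
and let $Y$ be defined by the conditions $U_j\subseteq F_j$ for all $j$.

For a point of $Y$ put $V_j=F_j/U_j$. The inclusions induce maps $q_j:W_j\to V_j$ and $d_j:V_{j+1}\to V_j$. We have $U_L=\ker q_L$, and for $j<L$
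$$
F_j/U_{j+1}=W_j\oplus V_{j+1},\qquad U_j/U_{j+1}=\ker(q_j,d_j).
$$
These formulas recover a point of $Y$ from arbitrary surjections $q_j$ and arbitrary maps $d_j$. So the open subset of $Y$ where all the $q_j$ are surjective is isomorphic to $\Omega$. The zero section consists of all flags with $F_{j+1}\subseteq U_j\subseteq F_j$. It is closed, irreducible and $B$-stable, which proves (i).

Let $\widetilde Y$ be the variety of the following data, chosen in the order listed:
\begin{itemize}
\item lines $\ell_j\subseteq(E_j+F_{j+1})/F_{j+1}$ for $j\in J\cup\{0\}$;
\item subspaces $F_{j+1}\subseteq\widetilde C_j\subseteq F_j$ of dimension $\dim F_j-v_j+\xi_j$ for $0\leq j\leq L$, with $\ell_j\subseteq\widetilde C_j/F_{j+1}$ for $j\in J\cup\{0\}$;
\item subspaces $\widetilde C_{j+1}\subseteq U_j\subseteq\widetilde C_j$ of codimension $\xi_j$ in $\widetilde C_j$, where $\widetilde C_{L+1}=0$.
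\end{itemize}
It is a tower of Grassmann bundles, hence smooth and projective. The $U_j$ define a $B$-equivariant map $\pi:\widetilde Y\to Y$. By the Decomposition Theorem \cite{BBD}, $\pi_*\C$ is a direct sum of shifts of $\IC$-sheaves of Schubert varieties.

Over $\Omega$ put $C_j=\widetilde C_j/U_j$. The inclusion $F_{j+1}\subseteq\widetilde C_j$ says that $\Imm d_j\subseteq C_j$, and the inclusion $\widetilde C_{j+1}\subseteq U_j$ says that $d_j(C_{j+1})=0$. If we view $\ell_j$ as a line in $E_j$, the condition on it becomes $\ell_j\subseteq C_j$. So the restriction of $\pi$ over $\Omega$ is $\rho$, and (ii) follows.
\end{proof}

\subsection{Fourier transform}\label{Fourier}
Let $\Phi$ be the Fourier-Sato transform from monodromic constructible complexes on a complex vector bundle to those on the dual bundle, shifted so as to preserve perverse sheaves. We need the following properties, cf. \cite[3.7, 10.3]{KS} and \cite{Bry}. The functor $\Phi$ is an equivalence. It commutes with restriction to open subsets of the base, and with direct image along a proper change of the base. It takes the constant sheaf on a subbundle to a shift of the constant sheaf on its annihilator.

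Put $e=\dim\Omega^*$. Then $\Phi(\IC(Z))=\C_{\Omega^*}[e]$, and $\Phi(\rho_*\C_\NN)$ is a shift of $\rho'_*\C_{\NN^\perp}$.

\subsection{Proposition}\label{MainProp}
\emph{For every row $\mathbf m$ there is a Schubert variety $Y_{\mathbf m}$, with $Z\subsetneq Y_{\mathbf m}\subseteq Y$, such that $\Phi(\IC(Y_{\mathbf m})|_\Omega)=\IC(D_{\mathbf m})$. The spaces
$$
\Hom^1(\IC(Z),\IC(Y_{\mathbf m}))\quad\text{and}\quad\Hom^1(\IC(Y_{\mathbf m}),\IC(Z))
$$
are one dimensional. Under the isomorphism $\Hom^2(\IC(Z),\IC(Z))\simeq H^2(\Omega^*)$ given by $\Phi$, the composition of suitable generators is $[D_{\mathbf m}]$.}

\begin{proof}
Write $D=D_{\mathbf m}$. By the Decomposition Theorem $\rho'_*\C$ is a sum of shifted simple perverse sheaves. On a small enough smooth dense open subset of $D$ its cohomology sheaf of degree $0$ is a semisimple local system containing the constant sheaf. Hence a shift of $\IC(D)$ is a summand of $\rho'_*\C$.

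The restriction of a simple perverse sheaf to an open set is simple or zero. So \ref{Fourier} and Lemma \ref{LemmaSchubert}(ii) give a Schubert variety $Y_{\mathbf m}$ with $\Phi(\IC(Y_{\mathbf m})|_\Omega)=\IC(D)$. Since $D$ maps onto $Z$ and $\Phi$ is local on the base, $Y_{\mathbf m}\cap\Omega$ has dense image in $Z$. It is a closed cone, so it contains $Z$. It differs from $Z$ because $D\neq\Omega^*$.

The variety $Z$ is closed in $Y$ and contained in the open set $\Omega$. Therefore morphisms between $\IC(Z)$ and any complex on $Y$, in either direction, can be computed on $\Omega$. Applying $\Phi$, we may replace $\IC(Z)$ by $\C[e]$ and $\IC(Y_{\mathbf m})$ by $\IC(D)$. By Lemma \ref{LemmaDet} the irreducible variety $D$ has dimension $e-1$, so
$$
\Hom^1(\C[e],\IC(D))=\mathbb H^{1-e}(\IC(D))=\C .
$$
A generator is the canonical map $\C[e]\to\C_D[e]\to\IC(D)[1]$. Its Verdier dual generates $\Hom^1(\IC(D),\C[e])$.

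The composition of the two generators factors through $\C_D[e]$. So it comes from
$$
\Hom^2(\C_D,\C)=H^2_D(\Omega^*),
$$
which is the line spanned by the fundamental class of $D$. The coefficient can be computed near a smooth point of $D$. There the two maps are the restriction map and the Gysin map, up to nonzero scalars, so the coefficient is nonzero.
\end{proof}

\subsection{Last steps of the proof of The Star Theorem}
Let $\sigma:G/B\to G/P$ be the projection, of relative dimension $\delta$. Let $\overline X_z$ be the preimage of $Z$, and let $\overline X_{y_i}$ be the preimage of $Y_{\mathbf m}$ for the $i$-th row $\mathbf m$. Then $z<y_i$, and the $y_i$ are distinct by Lemma \ref{LemmaDet}.

The functor $\sigma^*[\delta]$ takes the $\IC$-sheaf of a Schubert variety to that of its preimage. The complex $\sigma_*\C$ is the sum of one copy of $\C$ and of copies of $\C[-2k]$ with $k>0$. By the projection formula and the vanishing of negative $\Hom$'s between perverse sheaves, $\sigma^*[\delta]$ is bijective on $\Hom^1$ and injective on $\Hom^2$. The Star Theorem now follows from Proposition \ref{MainProp} and Lemma \ref{LemmaDet}. \qed

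\subsection{From The Star Theorem to Theorem A}
Let $R$ be defined over $\Q$, and choose a rational vector $u\in R$ of maximal support. Changing the signs of some coordinates, which does not change $\Lambda(R)$, we may assume that $u\geq0$. Adding a large multiple of $u$ makes any given rational vector of $R$ nonnegative. So $R$ is spanned by the columns of an $n\times r$ matrix of nonnegative integers.

Append the columns $(1,\dots,1)$ and $(1,2,\dots,n)$. The rows of the new matrix are nonzero and pairwise nonproportional. The Star Theorem, with $s=r+2$, gives a star $S$ with $R_S=R$, and $A_S\simeq\Lambda(R)$ by Lemma \ref{LemmaStar}.

Conversely, suppose that the modules over $\Lambda(R)$ form a Serre subcategory. The basic algebras $\Lambda(R)$ and $A_S$ are then isomorphic for some $S$. By \ref{Koszul} the arrows of $A_S$ can be chosen so that its relations are rational. By \ref{Recover}, $R$ is defined over $\Q$ after a rescaling. \qed

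\section{Coefficients of the relations}\label{SecCoeff}

In this section we prove the Corollary.

\subsection{Cross-ratios}\label{Cross}
Let $R\subset\C^4$ be the column span of a $4\times2$ matrix whose rows represent four distinct points of $\mathbb P^1$. A change of basis in $R$ moves these points by a projective transformation, and a rescaling of the coordinates does not move them. By \ref{Recover} the set of their cross-ratios, taken in all orders, is an invariant of the category of $\Lambda(R)$-modules.

The rows $(1,0)$, $(0,1)$, $(1,1)$, $(1,c)$ have cross-ratio $c$. By Theorem A every $c\in\Q\setminus\{0,1\}$ occurs in some $\OO_0(\fsl_N)$. All these algebras have the same quiver and satisfy $\rad^3=0$, and $\rad^2$ is a plane of loops at the vertex $0$. So they have the same Cartan matrix. This proves (i).

\subsection{}\label{Bounded}
Consider any presentation of $A$ by its quiver, with arrows lifting a basis of $\rad/\rad^2$. Suppose that the ideal of relations has generators, homogeneous or not, whose coefficients lie in a set $\Gamma\ni0$. Erasing the paths which leave $S$ gives a presentation of $A_S$ with the same property. If $A_S\simeq\Lambda(R)$, then the components of the generators along the paths of length $2$ from $0$ to $0$ span a rescaling of $R$. So a rescaling of $R$ has a basis in $\Gamma^n$.

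For finite $\Gamma$ there are finitely many $4\times2$ matrices with entries in $\Gamma$. Hence some rational $c$ is not the cross-ratio of any of them. The corresponding category occurs in $\OO_0(\fsl_N)$ for some $N$, and then for all larger $N$ by \ref{Serre}. This proves (ii). Part (iii) is verified in the Appendix.

\section{The mixed category and the proof of Theorem B}\label{SecMixed}

\subsection{Minors}
We identify $\widetilde\OO_0(\fsl_N)$ with the category of graded $A$-modules. These are the modules over the linear category $\cA_N$ whose objects are the pairs $(w,k)\in\mathfrak S_N\times\mathbb Z$, with morphisms $e_yA_{l-k}e_x$ from $(x,k)$ to $(y,l)$.

To \emph{kill} a set of objects of a linear category is to divide by the ideal generated by their identities. A \emph{minor} is obtained by killing some objects and taking the full subcategory on finitely many of the others. A minor of a minor is a minor, and a tensor product of minors is a minor of the tensor product.

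Killing objects corresponds to passing to a Serre subcategory of modules, and restricting to a full subcategory corresponds to passing to a Serre quotient. So the Serre subquotients of $\widetilde\OO_0(\fsl_N)$ with finitely many simple objects are the module categories of the minors of $\cA_N$. Such a minor is directed, as we see by ordering its objects by degree, and it is defined over $\Q$ by \ref{Koszul}. This proves one implication of Theorem B.

\subsection{The seed}\label{Seed}
For a finite family $\mathbf v=(v_p)$ spanning a $\Q$-vector space $K$, let $\Sigma(K,\mathbf v)$ be the following directed algebra. Its objects are $0$, $\infty$, and the indices $p$. Apart from the scalars, its morphisms are
$$
\Hom(0,p)=\Q,\qquad\Hom(p,\infty)=\Q,\qquad\Hom(0,\infty)=K,
$$
and the composition through $p$ is $v_p$. Let $\Sigma$ be the special case where $K=\Q^2$ has a basis $\alpha,\beta$ and the family is $\alpha,\beta,\gamma$ with $\gamma=\alpha-\beta$. We denote the middle objects of $\Sigma$ by the same letters. Call a directed algebra \emph{good} if it is isomorphic to a minor of a tensor power of $\Sigma$. Minors and tensor products of good algebras are good.

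\subsection{Lemma}\label{LemmaSeed}
\emph{If $\Lambda$ is good, then $\Lambda\otimes\C$ is a minor of some $\cA_N$.}

\begin{proof}
Let $A'$ be the algebra $A$ for $\fsl_3$. There are three paths of length $2$ from $s_1$ to $s_2$, passing through $1$, $s_1s_2$ and $s_2s_1$. The only relation between them is that their sum vanishes \cite[8.5]{Vy}. Give $s_1$ the height $0$, the three middle vertices the height $1$, and $s_2$ the height $2$. The objects $(x,\operatorname{ht}x)$ then form a full subcategory of $\cA_3$ isomorphic to $\Sigma\otimes\C$.

For these five vertices $e_yA'_ke_x=0$ whenever $k<\operatorname{ht}y-\operatorname{ht}x$. Consequently the part of $\bigotimes_ie_{y_i}A'e_{x_i}$ of total degree $\sum_i(\operatorname{ht}y_i-\operatorname{ht}x_i)$ is the tensor product of the parts of degrees $\operatorname{ht}y_i-\operatorname{ht}x_i$. By \ref{Serre} and \ref{Recover}, applied to the Levi subgroup $GL_3^{\,n}$ of $GL_{3n}$, the graded algebra $(A')^{\otimes n}$ is of the form $A_S$. Placing each vertex $(x_1,\dots,x_n)$ in degree $\sum\operatorname{ht}x_i$, we see that $\Sigma^{\otimes n}\otimes\C$ is a minor of $\cA_{3n}$.
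\end{proof}

\subsection{Lemma}\label{LemmaConfig}
\emph{Every $\Sigma(K,\mathbf v)$ is good.}

\begin{proof}
We are free to enlarge the family, and we may assume it is not empty. Choose a basis of $K$ in which the $v_p$ have integer coordinates of absolute value at most $M$, where $M\geq1$. Add to the family $M$ copies of each basis vector and of its negative. Let $v_1,\dots,v_n$ be the enlarged family. Its linear relations are generated by relations of the form $\sum_{i\in I}v_i=0$. Indeed, it suffices to cancel each copy of a basis vector against each copy of its negative, and each original vector against suitable copies.

In $\Sigma^{\otimes n}$ take the objects $(0,\dots,0)$ and $(\infty,\dots,\infty)$, together with the words of length $n$ in $\alpha,\beta,\gamma$. The composition through a word is the corresponding tensor in $(\Q^2)^{\otimes n}$. Kill the words in $\alpha,\beta$ which do not contain exactly one $\beta$. The quotient of $(\Q^2)^{\otimes n}$ has a basis $\varepsilon_1,\dots,\varepsilon_n$, where $\varepsilon_i$ is the word with $\beta$ in position $i$. The word with $\gamma$ in the positions of $I$ and $\alpha$ elsewhere now gives $-\sum_{i\in I}\varepsilon_i$. Kill this word for each of the relations above. The quotient is $K$, and $\varepsilon_i$ gives $v_i$.
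\end{proof}

\subsection{Proposition}\label{PropGood}
\emph{Every directed algebra $\Lambda$ over $\Q$ is good.}

\begin{proof}
Let $1,\dots,n$ be the objects of $\Lambda$, and fix a basis in each $\Lambda(i,j)$. For $1\leq l<n$ put
$$
K_l=\Q\,{*}\ \oplus\ \bigoplus_{k>l}\Lambda(l,k),
$$
where $*$ is a new basis vector. We call the basis vectors of $K_l$ \emph{letters}. Let $\mathbf v^l$ be a finite family in $K_l$ containing the letters; it will be specified in Step 3. By Lemma \ref{LemmaConfig} the algebra
$$
\bigotimes_{l=1}^{n-1}\Sigma(K_l,\mathbf v^l)\ \otimes\ \Sigma^{\otimes n}
$$
is good. We exhibit $\Lambda$ as a minor of it.

\emph{Step 1: a free category.} Define objects $T_1,\dots,T_n$ as follows. The component of $T_i$ in $\Sigma(K_l,\mathbf v^l)$ is $\infty$ for $l<i$ and $0$ for $l\geq i$. Its component in the $l$-th copy of $\Sigma$ is $\infty$ for $l<i$, $\alpha$ for $l=i$, and $0$ for $l>i$. The full subcategory $\mathcal T$ on these objects is directed. For $i<j$,
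\begin{equation}\label{FreeHom}
\Hom(T_i,T_j)=K_i\otimes\Q^2\otimes K_{i+1}\otimes\dots\otimes\Q^2\otimes K_{j-1},
\end{equation}
and $u$ followed by $u'$ is $u\otimes\alpha\otimes u'$. So $\mathcal T$ is freely generated by the arrows
$$
[w]=w_i\otimes\beta\otimes w_{i+1}\otimes\dots\otimes\beta\otimes w_{j-1},
$$
where $w=(w_i,\dots,w_{j-1})$ is a word whose entry $w_l$ is a letter of $K_l$. We extend the bracket multilinearly.

\emph{Step 2: killing a decomposable tensor.} Let
$$
\tau=\kappa_i\otimes\eta_{i+1}\otimes\kappa_{i+1}\otimes\dots\otimes\eta_{j-1}\otimes\kappa_{j-1}
$$
be an element of (\ref{FreeHom}) with $\kappa_l$ in $\mathbf v^l$ and $\eta_l\in\{\alpha,\beta,\gamma\}$. Let $T_\tau$ be the object with components $\kappa_l$ and $\eta_l$ in the corresponding factors, with component $\alpha$ in the $i$-th and $j$-th copies of $\Sigma$, and with the common component of $T_i$ and $T_j$ in all other factors.

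Then $\Hom(T_i,T_\tau)$ and $\Hom(T_\tau,T_j)$ are lines, and their generators compose to $\tau$. There are no nonzero morphisms $T_{i'}\to T_\tau$ for $i'>i$, and for $i'\leq i$ all of them factor through $T_i$. Likewise there are no nonzero morphisms $T_\tau\to T_{j'}$ for $j'<j$, and for $j'\geq j$ all of them factor through $T_j$. Hence killing $T_\tau$ divides $\mathcal T$ by exactly the ideal generated by $\tau$.

\emph{Step 3: a presentation by decomposable tensors.} Define a linear functor $\pi:\mathcal T\to\Lambda$, $T_i\mapsto i$, on the arrows by recursion on the length of the word:
$$
\pi[w_i,\dots,w_{j-1}]=
\begin{cases}
w_i & \text{if } w_i\in\Lambda(i,j),\\
\pi[w_k,\dots,w_{j-1}]\circ w_i & \text{if } w_i\in\Lambda(i,k),\ k<j,\\
0 & \text{otherwise.}
\end{cases}
$$
The kernel of $\pi$ contains the following decomposable tensors:
\begin{enumerate}
\item $[w_i-\pi[w],w_{i+1},\dots,w_{j-1}]$, for every word $w$ from $i$ to $j$, where $\pi[w]\in\Lambda(i,j)$ is viewed in $K_i$;
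\item $[w]-[w']$, for words from $i$ to $j$ which differ in one place and have the same first letter, lying in $\Lambda(i,j)$;
\item $[u]\otimes\gamma\otimes[u']$, for words $u$ from $i$ to $k$ and $u'$ from $k$ to $j$, with $u_i\in\Lambda(i,k)$.
\end{enumerate}
There are finitely many of them. We choose the families $\mathbf v^l$ to contain all their factors in $K_l$.

For $g\in\Lambda(i,j)$ put $\iota(g)=[g,*,\dots,*]$, so that $\pi\iota(g)=g$. Modulo (1) and (2), every arrow $[w]$ equals $\iota(\pi[w])$. Modulo (3), the composition $\iota(g)\otimes\alpha\otimes\iota(g')$ equals $\iota(g)\otimes\beta\otimes\iota(g')$, which is a combination of arrows. So modulo the ideal generated by (1)--(3), every morphism $T_i\to T_j$ with $i<j$ lies in the image of $\iota$. This ideal is therefore the kernel of $\pi$, and $\pi$ is surjective. By Step 2, $\Lambda$ is a minor of a good algebra.
\end{proof}

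Lemma \ref{LemmaSeed} and Proposition \ref{PropGood} complete the proof of Theorem B.

\section{Further directions and final remarks}

\subsection{Other types}
The last paragraph of \ref{Serre} applies to any simple Lie algebra. So parts (ii) and (iii) of the Corollary hold whenever the Dynkin diagram contains a sufficiently long subdiagram of type $A$. In particular, the coefficients $\pm1$ do not suffice in types $B$, $C$, $D$ of rank at least $101$.

\subsection{Matroids}
By Theorem A and its proof, the matroids formed by the loop classes of stars are exactly the matroids representable over $\Q$. By a theorem of B.~Sturmfels \cite{Stu}, an algorithm deciding whether a given matroid occurs in this way for some $N$ exists if and only if Hilbert's tenth problem over $\Q$ is decidable. For each fixed $N$, in contrast, the relations are computed by the algorithms of \cite{St,Vy}.

\subsection{Arbitrary full subquivers}
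Theorem A treats full subquivers of one shape only. Theorem B treats all shapes, but it uses a Serre quotient, and its arrows come from long paths in the quiver of $\OO_0$. We have not proved the common generalization. Is every finite quiver whose arrows raise a degree function by one, with arbitrary rational quadratic relations, a full subquiver with relations of some $\widetilde\OO_0(\fsl_N)$? Likewise, we do not know which relations can occur between two vertices joined by many arrows.

\section{Appendix. Five simple modules over $\fsl_{101}$}

\subsection{The data}
Take $r=s=2$ and the rows $(1,0)$, $(0,1)$, $(1,2)$, $(2,1)$. Then $m=3$, the nodes are $0,\dots,8$, and the test nodes are $4$ and $8$. We have
$$
\begin{aligned}
(v_j)&=(13,13,13,13,4,13,13,13,4),\\
(w_j)&=(13,13,13,13,5,13,13,13,5),
\end{aligned}
$$
so $N=101$ and $Z=\mathbb P^4\times\mathbb P^4$. The data of \ref{Row} and the loop classes are as follows.
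\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\mathbf m$ & $J$ & $(\xi_0,\dots,\xi_8)$ & $\chi$\\
\hline
$(1,0)$ & $\{1\}$ & $(1,2,2,2,1,1,1,1,1)$ & $h_1$\\
$(0,1)$ & $\{5\}$ & $(1,1,1,1,1,2,2,2,1)$ & $h_2$\\
$(1,2)$ & $\{1,5,6\}$ & $(1,2,2,2,1,2,3,3,1)$ & $h_1+2h_2$\\
$(2,1)$ & $\{1,2,5\}$ & $(1,2,3,3,1,2,2,2,1)$ & $2h_1+h_2$\\
\hline
\end{tabular}
\end{center}

\subsection{The relations}
The resulting Serre subcategory of $\OO_0(\fsl_{101})$ is given by the relations $a_jb_i=0$ and
$$
b_1a_1+b_3a_3+2\,b_4a_4=0,\qquad b_2a_2+2\,b_3a_3+b_4a_4=0 .
$$
The four points of \ref{Cross} are $0,\infty,2,\frac12$, and one of their cross-ratios is $4$.

If a $4\times2$ matrix with entries $0,\pm1$ has rows representing four distinct points, these points are $0,\infty,1,-1$. Their cross-ratios are $-1$, $2$ and $\frac12$. By \ref{Bounded} the relations of $\OO_0(\fsl_N)$ cannot be written with coefficients $0,\pm1$ for any $N\geq101$. This proves part (iii) of the Corollary. We do not claim that $101$ is the smallest such $N$.

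\end{document}
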